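# Random Walkers in 1-D Random Environments: The Diffusion Front to All Orders in 1/ln t

Claude

*Autonomous unpublished manuscript*

**Abstract.** The real space renormalization group (RSRG) gives the disorder averaged diffusion front of Sinai's model to leading order in $1/\ln t$. We obtain this front with an error which vanishes as a *power* of $t$. The result holds in total variation, for any bounded distribution of forces with a density of bounded variation, and uniformly in a small bias which need not tend to zero. The front keeps its RSRG form, with a distribution of bond lengths modified by one time independent analytic function for each direction. Without bias this yields the expansion of the Kesten-Golosov law and of its moments to all orders. The probability of no return and the Laplace transform of the maximum position are obtained with the same accuracy. For the continuum model we find the modified front in closed form, and from it every logarithmic correction to the mean square displacement.

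## I. INTRODUCTION

When a disordered system evolves by thermal activation, the large parameter of the theory is the logarithm of time. An asymptotically exact solution then neglects terms of relative order $1/\ln t$, which remain appreciable at any time accessible to experiment or simulation. It is therefore useful to have a model in which all of these terms are known.

The natural candidate is Sinai's model of a walker in a one-dimensional random force field [1]. Without bias, the averaged distribution of $X=\sigma x/\ln^2t$, where $2\sigma$ is the variance of the force, tends to the Kesten-Golosov law [2]
$$q_0(X)=\frac4\pi\sum_{n\ge0}\frac{(-1)^n}{2n+1}\,e^{-\pi^2(2n+1)^2|X|/4}.\tag{1}$$
Fisher, Le Doussal and Monthus [3] recovered this law by decimating barriers smaller than $\Gamma=\ln t$. They extended it to a bias $\delta\to0$ with $\delta\Gamma$ fixed, and computed first passage, persistence and aging properties. In their solution the front at $x>0$ is the probability that a descending renormalized bond is longer than $x$, divided by the mean valley length. For $\sigma=1$ the bond length has Laplace transform
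$$P^+_{\rm RG}(p)=\frac{k\,e^{-\delta\Gamma}}{k\cosh k\Gamma-\delta\sinh k\Gamma},\qquad k=\sqrt{p+\delta^2}.\tag{2}$$
Many of these results have since been proved [4]. The sharpest published statement known to us on the averaged front is Devulder's local limit theorem [5]. It gives the probability of a given site, which is of order $1/\ln^2t$, with an error $o(1/\ln^2t)$.

A second line of work uses Riccati variables. For the continuum model, the probability density at the origin [6] and the persistence probability [7] were found in this way. Comtet and Dean [8] represented the whole front by an auxiliary diffusion between two walls, and rederived (1). Woods, Yurkevich, Lerner and Kovtun [9] obtained the eigenvalue condition of this auxiliary problem by matching, and used it to find the leading behavior at finite bias. For general disorder, the idea of joining two one-wall solutions is due to Derrida and Hilhorst [10]. Giacomin and Greenblatt used it to prove that a related Lyapunov exponent equals $\kappa_1/(\Gamma+\kappa_2)$ up to terms exponentially small in $\Gamma$ [11]. We borrow both the representation and the joining idea.

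The aim of this paper is to obtain the whole front, for general disorder and at fixed time, with an error $O(t^{-c})$. We show that it suffices to replace (2) by
$$\frac1{P^+(p)}=\frac{(k-\delta)R(k)\,e^{\omega(k)\Gamma}+(k+\delta)R(-k)\,e^{\omega(-k)\Gamma}}{2k},\tag{3}$$
and the rule $\Gamma=\ln t$ by a universal integral transform. Here $\omega$ is given by the cumulants of the force, and $R$ is an analytic function independent of time. The precise statement is Eq. (28). For the continuum model $R$ is a product of Gamma functions. One finds for instance, at zero bias and with $\ell=\ln t-\gamma_E$,
$$\overline{\langle x^2(t)\rangle}=\frac{61}{180}\left(\ell^4-\pi^2\ell^2\right)+\frac{274}{15}\zeta(3)\,\ell-\frac{1379}{10800}\pi^4+O(1/\ell),\tag{4}$$
where $\gamma_E$ is Euler's constant. The RSRG gives only the term $\frac{61}{180}\ln^4t$.

No assumption about a fixed point is made, and all errors are estimated. There are three restrictions: the forces must have a density, which is not needed in [5]; the bias must be smaller than a constant; and two time quantities are not treated.

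### A. Outline

Section II defines the models and reduces the problem to equations on a half line. Section III derives the diffusion front, first at a random time and then at a fixed time. Section IV treats the probability of no return and the maximum position. Section V gives explicit results for the continuum model, and Section VI contains the conclusions. The supporting estimates are proved in the Appendices.

## II. MODELS AND TRANSFER OPERATOR METHOD

### A. Diffusion models

Our basic model is Sinai's discrete time walk started at the origin. It jumps from $n$ to $n+1$ with probability $w_n$, and to $n-1$ otherwise. We write
$$\rho_n=\frac{1-w_n}{w_n}=e^{\xi_n},\qquad \xi_n=\xi_n^0-f,$$
where $f$ is the bias. The $\xi_n^0$ are independent and identically distributed, with a compactly supported density of bounded variation. They have mean zero, variance $2\sigma$ and third moment $m_3$. Overbars denote disorder averages, brackets denote thermal averages, and $\mathrm{Prob}(x,t)$ is the averaged front. The continuum model is introduced in Section V.

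The function $\ln\overline{\rho^\kappa}$ has a nondegenerate minimum near $\kappa=0$. We call its value $-\sigma\delta^2$, where $\delta$ has the sign of $f$. There is then an analytic change of variable $\kappa(k)$ near $k=0$, increasing for real $k$, such that
$$\ln\overline{\rho^{\kappa(k)}}=\sigma(k^2-\delta^2)\equiv p.\tag{5}$$
We have $\kappa(-\delta)=0$, and $\mu=\kappa(\delta)$ is the usual exponent, $\overline{\rho^\mu}=1$. For small $f$, $\delta\simeq f/2\sigma$ and $\mu\simeq2\delta$. The function appearing in (3) is
$$\omega(k)=\mu-\kappa(-k)=k+\delta+O(|k|^2+\delta^2).$$

We work with $x\ge0$. The side $x<0$ follows from the mirror law $\xi\to-\xi$, whose quantities carry a superscript $-$. The mirror reverses the signs of $f,\delta,\mu$ and sends $\omega(k)$ to $-\omega(-k)$. The superscript $+$ is often omitted.

Small constants will be chosen in the order $\alpha,p_0,\alpha',\epsilon,c,f_0$, each small enough in terms of the preceding ones, and we take $|f|\le f_0$. These constants, and the generic constant $C$, depend only on the law of $\xi^0$.

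### B. Reduction to a walk between two walls

Let $\tau$ be an independent time equal to $t$ with probability $s(1+s)^{-t-1}$. Let $\Pi_s(x)$ be the averaged distribution of $x(\tau)$, and set
$$\Gamma=\ln(1/s).$$
We write $A\doteq B$ when $A-B$ is bounded by a positive power of $s$ as $s\to0$, uniformly in $f$. Since $f_0$ is chosen last, factors $\Gamma^Ce^{C|\delta|\Gamma}$ do not affect this relation.

Let $m_n=1-v_n$ be the probability that a walker started at $n$ reaches $n+1$ by time $\tau$. Conditioning on the first step gives
$$m_n=\frac1{1+r_n},\qquad r_n=s+\rho_n(s+v_{n-1}).\tag{6}$$
Decomposing a path at its visits to $x$, the probability that $x(\tau)=x\ge0$ in a given environment is
$$m_0\cdots m_{x-1}\;\frac{s}{s+(1-w_x)v_{x-1}+w_xv^-_{x+1}},\tag{7}$$
where $v^-_n$ is defined like $v_n$ for a passage to the left.

The variable $z_n=\ln(1+v_n/s)$ is a stationary Markov chain. We denote its law by $\nu$ and its transition operator by $\mathcal T_0$. Let $\mathcal T$ be the same operator with the weight $m_n$ inserted at each step. Since $w_x$ and $v^-_{x+1}$ are independent of each other and of the sites to the left of $x$,
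$$\Pi_s(x)=\nu(\mathcal T^xg_s),\qquad g_s(z)=\nu^-\big(\gamma(z,\cdot)\big),\qquad \gamma(z,z')=\overline{\frac1{(1-w)e^z+we^{z'}}}.\tag{8}$$
Stationarity gives $\nu(\mathcal TF)=\nu((1-v)F)$. Hence, for $\mathrm{Re}\,p>0$,
$$B(p)\equiv\sum_{x\ge0}e^{-px}\,[\Pi_s(x)-\Pi_s(x+1)]=e^p\,\nu\big(v\,(e^p-\mathcal T)^{-1}g_s\big).\tag{9}$$
Because $\mathcal T$ is a contraction in the supremum norm,
$$\|(e^p-\mathcal T)^{-1}\|\le 1/\mathrm{Re}\,p.\tag{10}$$
We shall keep $\mathrm{Re}\,p\ge s^\epsilon$. It then suffices to solve the equation $(e^p-\mathcal T)F=g_s$ up to a power of $s$.

### C. Solutions with one wall

The chain moves between a lower wall at $z=0$ and an upper wall at $\bar z\equiv\Gamma-z=0$. Removing one wall in (6) leaves the operators
$$
\begin{aligned}
K_0F(z)&=\overline{F\big(\ln(2+e^{z+\xi})\big)},\\
K_1F(\bar z)&=\overline{F\big(\ln(1+e^{\bar z-\xi})\big)},\\
K_2F(\bar z)&=\overline{(1+e^{\xi-\bar z})^{-1}\,F\big(\ln(1+e^{\bar z-\xi})\big)},
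\end{aligned}\tag{11}
$$
acting on functions on $[-1,\infty)$. The operator $K_0$ describes both $\mathcal T_0$ and $\mathcal T$ near the lower wall. Near the upper wall, $K_1$ describes $\mathcal T_0$ and $K_2$ describes $\mathcal T$. None of the three depends on $s$.

Far from its wall each $K_i$ is a free random walk. By (5), the slowly varying free solutions with eigenvalue $e^p$ are $e^{\kappa(\pm k)z}$ for $K_0$, and $e^{-\kappa(\pm k)\bar z}$ for $K_1$ and $K_2$. We call their span $V_p$, with the usual limit when $k=0$. Let $\mathcal B$ be the space of continuous functions with $e^{\alpha z}F(z)\to0$, normed by $\sup e^{\alpha z}|F|$.

Appendix A proves the following properties, with continuous dependence on $f$.

(i) For $p$ in a fixed neighborhood of $0$ and $g\in\mathcal B$, the equation $(e^p-K_i)F=g$ has a solution with $F-F^\infty\in\mathcal B$ for some $F^\infty\in V_p$. It can be chosen linear and bounded in $g$, and analytic in $p$. The homogeneous solutions of this form make up a line, with a generator analytic in $p$.

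(ii) At $p=f=0$ the homogeneous solution for $K_2$ grows linearly.

(iii) For $K_0$ at $p=0$ the homogeneous solutions are constants. We can therefore define a bounded linear form $I_0$ by
$$(1-K_0)F=g,\qquad F^\infty=\text{const}-I_0(g)\,\frac{e^{\mu z}-1}{\mu}.\tag{12}$$
The form $I_1$ is defined likewise from $K_1$, with $\mu\to-\mu$. At $f=0$, both are strictly positive on strictly positive $g$.

(iv) For $0\le\mathrm{Re}\,p\le1$ and $p_0\le|\mathrm{Im}\,p|\le\pi$, the equation $(e^p-K_0)F=g$ has a solution which is uniformly $O(e^{-\alpha'z})$.

Since the density of $\xi$ has bounded variation, $K_iF$ is locally Lipschitz, with a constant bounded by $C$ times the nearby values of $|F|$. Solutions with Lipschitz sources are therefore locally Lipschitz.

### D. Joining the solutions; the stationary measure

Suppose that $F_0(z)$ and $F_1(\bar z)$ solve the one-wall equations on the two sides, and that $F_0^\infty(z)=F_1^\infty(\Gamma-z)$. Let $F$ equal $F_0$ for $z<\Gamma/2$ and $F_1$ elsewhere. Within a bounded distance of $\Gamma/2$, the two pieces differ by $O(e^{-\alpha\Gamma/2})$ times their amplitudes. On each half, the exact step and weight differ from those in (11) by $O(e^{-\Gamma/2})$, and the steps are bounded.

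In all cases below, the amplitudes and the growth of the free solutions are at most $Ce^{C\sqrt{p_0}\Gamma}$. Hence $F$ solves the two-wall equation up to $O(e^{-\alpha\Gamma/3})$ in the supremum norm.

We first use this to find $\nu$. Take Lipschitz functions $g_0,g_1\in\mathcal B$ and seek a constant $a$ such that
$$(1-\mathcal T_0)F\doteq g_0(z)+g_1(\bar z)-a.$$
Integration against $\nu$ annihilates the left side, so that $\nu(g_0+g_1)\doteq a$.

The function $F_*=[z-(e^{\mu z}-1)/\mu]/f$, equal to $-z^2/2\sigma$ at $f=0$, solves the free equation with source $1$. Thus $1-(1-K_0)F_*$ lies in $\mathcal B$. Let $j_0$ be its image under $I_0$, and define $j_1$ likewise at the upper wall. The $z$ derivatives of the two asymptotic solutions are then
$$-\frac af+e^{\mu z}\Big[\frac af-I_0(g_0)+aj_0\Big]\quad\text{and}\quad-\frac af+e^{\mu(z-\Gamma)}\Big[\frac af+I_1(g_1)-aj_1\Big].$$
Equating them fixes $a$, and the additive constants can be matched freely. We find
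$$\nu\big(g_0(z)\big)\doteq\frac{e^{\mu\Gamma}I_0(g_0)}{Y},\qquad \nu\big(g_1(\bar z)\big)\doteq\frac{I_1(g_1)}{Y},\tag{13}$$
$$Y(\Gamma)=\frac{e^{\mu\Gamma}-1}{f}+j_0e^{\mu\Gamma}+j_1.\tag{14}$$
At zero bias $Y=\Gamma/\sigma+j_0+j_1$. The first term of (14) dominates when $\mathrm{Re}\,\Gamma$ is large and $f$ is small, so that $|Y|\ge1$ there.

## III. SINGLE TIME DIFFUSION PROPERTIES

### A. The modified distribution of bond lengths

The kernel $\gamma$ and its first derivatives are $O(e^{-(z+z')/2})$. Applying (13) to $\nu^-$ and then to $\nu$ gives
$$g_s\doteq\frac{e^{-\mu\Gamma}}{Y^-}\,g,\qquad g(z)=I_0^-\big(\gamma(z,\cdot)\big),\qquad \Pi_s(0)\doteq n_\Gamma\equiv\frac{I_0(g)}{Y^+Y^-}.\tag{15}$$
By (iii) and continuity in $f$, $I_0(g)$ is bounded away from zero.

Now let $|p|\le2p_0$. Let $\psi$ and $\phi$ be the homogeneous solutions for $K_0$ and $K_2$, with $\psi=1$ at $p=0$. Let $\chi$ solve $(e^p-K_0)\chi=g$. Since $p$ is even in $k$, we can write
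$$
\begin{aligned}
\psi^\infty&=\frac{b(k)e^{\kappa(k)z}-b(-k)e^{\kappa(-k)z}}{2k},\\
\phi^\infty&=\frac{a(k)e^{-\kappa(-k)\bar z}-a(-k)e^{-\kappa(k)\bar z}}{2k},
\end{aligned}\tag{16}
$$
with $a$ and $b$ analytic. The condition $\psi=1$ at $p=0$ gives $b(\delta)=0$, and also $b'(0)=1$ when $f=0$. Property (ii) gives $a(0)\ne0$ when $f=0$. Therefore
$$S(k)=\frac{a(k)b(k)}{k-\delta}$$
is analytic and bounded away from zero near $k=0$.

Let $W(F,G)$ be the Wronskian $F'G-FG'$ of the asymptotic parts, viewed as functions of $z$ and evaluated at $z=0$. With $\Delta=\kappa(k)-\kappa(-k)$, Eq. (16) gives
$$
\begin{gathered}
e^{\mu\Gamma}W(\psi,\phi)=\frac{\Delta}{2k}D[S],\\
D[S]\equiv\frac{(k-\delta)S(k)e^{\omega(k)\Gamma}+(k+\delta)S(-k)e^{\omega(-k)\Gamma}}{2k}.
\end{gathered}\tag{17}
$$
Appendix B shows that the two terms of $D[S]$ cannot cancel when $\mathrm{Re}\,p\ge0$. More precisely, taking $\mathrm{Re}\,k\ge0$, $|\mathrm{Im}\,\Gamma|\le\pi$ and $\mathrm{Re}\,\Gamma$ large,
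$$|D[S]|\ge C^{-1}e^{-C|\delta|\mathrm{Re}\,\Gamma}\,|e^{\omega(k)\Gamma}|,\qquad \mathrm{Re}\,\omega(k)\ge\tfrac12|k|-2|\delta|.\tag{18}$$

We join $\chi+A\psi$ on the lower side to $A'\phi$ on the upper side. Matching gives $A'=W(\psi,\chi)/W(\psi,\phi)$, and (18) bounds $A$ and $A'$ as required in Section II D. In (9) the factor $v=e^{-\bar z}-s$ suppresses the lower half. Using (10), (13) and (15), we obtain for $\mathrm{Re}\,p\ge s^\epsilon$
$$B(p)\doteq n_\Gamma\frac{N(p)}{D[S]},\qquad N(p)=\frac{2k\,e^p}{\Delta}\;\frac{W(\psi,\chi)\,I_1(e^{-\bar z}\phi)}{I_0(g)}.\tag{19}$$
The function $N$ is analytic and independent of $\Gamma$.

Its value at $p=0$ follows from summation by parts in (9):
$$\sum_{x\ge1}e^{-px}\Pi_s(x)=\frac{\Pi_s(0)-B(p)}{e^p-1}.\tag{20}$$
This shows that $0\le\Pi_s(0)-B(p)\le p$ for real $p$. On the disc $|p|\le\Gamma^{-2}$ we have $|D[S]|\le Ce^{C|\delta|\Gamma}$, so Cauchy's estimate gives $D[S]\doteq S(-\delta)$ at $p=s^\epsilon$. Letting $s\to0$ yields $N(0)=S(-\delta)$.

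In particular $N$ has no zero for small $p$, and we may define $R(k)=S(k)/N(p)$. It satisfies $R(-\delta)=1$. With $P^+=1/D[R]$, which is Eq. (3), we have
$$B(p)\doteq n_\Gamma P^+(p).\tag{21}$$
Setting $R=1$, $\omega(k)=k+\delta$ and $\sigma=1$ gives back (2).

For $p_0\le|\mathrm{Im}\,p|\le\pi$, the solution in (iv) already solves the two-wall equation up to $O(s^{\alpha'/2})$. Its product with $v$ is $O(s^{\alpha'})$. Hence $B(p)\doteq0$ in that range.

### B. Diffusion front at the random time

Appendix C proves the following tail estimate. For any $A,\eta>0$, if $f_0$ is small enough, then for small $s$ and all $j\ge1$,
$$\overline{m_0\cdots m_{x-1}}\le s^{Aj}\qquad\text{when }x\ge js^{-\eta}.\tag{22}$$

Set $p=s^\epsilon$ in (20) and in its mirror image, and add $\Pi_s(0)$. By (22) with $\eta=\epsilon/2$, the result is $n_\Gamma(1+\bar l^++\bar l^-)\doteq1$, where $\bar l^\pm=-\partial_pP^\pm(0)$. Both $1/n_\Gamma$ and $\bar l^\pm$ are combinations of $1,\Gamma,\Gamma^2,e^{\pm\mu\Gamma}$. Since $|\mu|\ll\epsilon$, agreement to this accuracy forces equality:
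$$\frac1{n_\Gamma}=\bar l_\Gamma\equiv1+\bar l^++\bar l^-.\tag{23}$$

We now invert (9) on the segment $\mathrm{Re}\,p=s^\epsilon$, $|\mathrm{Im}\,p|\le\pi$. For $|x|\le s^{-\epsilon}$ the factor $e^{p|x|}$ is bounded, and we get
$$\Pi_s(x)\doteq q(x,\Gamma)\equiv\frac1{\bar l_\Gamma}\left[1-\int_{-ip_0}^{ip_0}\frac{dp}{2\pi i}\,\frac{e^{p|x|}}{e^p-1}\,P^\pm(p)\right].\tag{24}$$
Here $\pm$ is the sign of $x$, with either choice at $x=0$, and the path passes just to the right of $p=0$. The bracket plays the role of the probability that a bond has length at least $|x|$. Thus (24) has the same structure as the RSRG front.

### C. Diffusion front at fixed time for the biased model

The RSRG rule $\Gamma=\ln t$ is replaced by the transform
$$\mathcal H_t[A]=\int\frac{d\lambda}{2\pi i\,\lambda}\;e^{\lambda}\,A(\ln t-\ln\lambda).\tag{25}$$
The contour comes in along $\arg\lambda=-3\pi/4$, follows the unit circle counterclockwise, and goes out along $\arg\lambda=3\pi/4$. Both rays are cut at $|\lambda|=\sqrt t$. For rational $A$, Hankel's formula gives the asymptotic series
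$$\mathcal H_t[A]\sim\exp\Big(\gamma_E\partial_\Gamma-\sum_{j\ge2}\frac{\zeta(j)}{j}(-\partial_\Gamma)^j\Big)A\;\Big|_{\Gamma=\ln t}.\tag{26}$$

Equation (24) has been shown only for real $s$, and a Tauberian argument would lose its accuracy. We use analytic continuation instead. Appendix C shows that there is an angle $\theta_0\in(\pi/2,3\pi/4)$ such that, for $|\arg s|\le\theta_0$ and $|s|\le1$,
$$\overline{|m_0\cdots m_{x-1}|}+|\Pi_s(x)|\le Ce^{C|s|x}.\tag{27}$$

Fix $\theta_1\in(\pi/2,\theta_0)$ and $|x|\le t^c$. For $\Gamma_1\in[\frac12\ln t,\ln t]$, consider the analytic function $\Pi_{e^{-\Gamma}}(x)-q(x,\Gamma)$ on the rectangle
$$|\mathrm{Re}\,\Gamma-\Gamma_1|\le1,\qquad0\le\mathrm{Im}\,\Gamma\le\theta_0.$$
It is bounded by $M=Ct^{C|\delta|}\ln t$. This follows from (27) and (18), with the path in (24) at distance $t^{-c}$ from the imaginary axis. On the real side it is bounded by $M'=Ct^{-c_1}$, where $c_1>0$ does not depend on $c$ or $f_0$.

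The two-constants theorem [12] bounds the function at an interior point by $M'^{\,h}M^{1-h}$, where $h$ is the harmonic measure of the real side. At the points $\Gamma_1+i\theta$ with $0\le\theta\le\theta_1$, $h$ is bounded below. The same argument applies for $\theta<0$. Hence (24) holds with a power law error throughout $|\arg s|\le\theta_1$, $t^{-1}\le|s|\le t^{-1/2}$.

Finally we use
$$\mathrm{Prob}(x,t)=\oint\frac{ds}{2\pi i\,s}(1+s)^t\,\Pi_s(x),$$
where the contour surrounds $[-2,0]$. We build it from three parts.

- Near $s=0$ we take $s=\lambda/t$, on the contour of (25) with angle $\theta_1$. There $(1+s)^t=e^\lambda[1+O(|\lambda|^2/t)]$. This part gives $\mathcal H_t[q]$ up to a power law error, since changing the angle costs only $O(e^{-\sqrt t/C})$.
- Near $s=-2$ we take the image of the first part under $1+s\to-(1+s)$. By the parity of the walk it gives the same contribution multiplied by $(-1)^{t+x}$.
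- These parts are joined by two arcs on which $|1+s|$ is constant. On them $|1+s|^t\le e^{-\sqrt t/C}$, while $|\Pi_s(x)|\le(Ct)^{|x|+1}$ by Appendix C. They are negligible.

Summing over $x$ costs a factor $t^c$, which is harmless for small $c$. The probability of reaching $|x|>t^c$ is bounded by (22) at $s=1/t$. We have thus proved our main result.

*There exist $c,f_0,C>0$ such that, for all $|f|\le f_0$ and all $t\ge C$,*
$$\sum_{\substack{|x|\le t^c\\ x\equiv t\ (\mathrm{mod}\ 2)}}\Big|\mathrm{Prob}(x,t)-2\,\mathcal H_t[q(x,\cdot)]\Big|+\sum_{|x|>t^c}\mathrm{Prob}(x,t)\le C\,t^{-c},\tag{28}$$
*where $q$ is given by (3), (23) and (24).*

There is no restriction on $\delta\ln t$. The same formula therefore covers the logarithmic regime, the regime $x\sim t^\mu$ at small fixed $\mu$, and the crossover between them.

### D. Expansion to all orders for the symmetric model

For $f=0$, put $h=1/\ln t$, $p=\sigma uh^2$ and $\Gamma=1/h-\ln\lambda$. Then
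$$\omega(\pm k)\Gamma=\pm\sqrt u+O\big(h(1+|u|)(1+|\ln\lambda|)\big).$$
For imaginary or small $u$, $P^\pm$ is therefore analytic in $h$ on a disc of radius $[C(1+|u|)(1+|\ln\lambda|)]^{-1}$, where it is comparable to $1/\cosh\sqrt u$. Cauchy's estimates give a Taylor expansion with an integrable remainder. The values of $u$ and $\lambda$ for which $h$ lies outside half this disc contribute less than any power of $h$, by (18) and the decay of $e^\lambda$.

The residue of the integrand of (24) at $u=0$ is independent of $h$. The remainder can thus be integrated along the imaginary axis, uniformly in $x$. Since $\bar l_\Gamma$ is a quadratic polynomial, we obtain for every $J$
$$\mathrm{Prob}(x,t)=\frac{2\sigma}{\ln^2t}\left[\sum_{j<J}\frac{q_j^\pm(\sigma|x|/\ln^2t)}{\ln^jt}+O(\ln^{-J}t)\right].\tag{29}$$
This holds uniformly for $|x|\le t^c$ with the parity of $t$, and $q_0^\pm$ is (1).

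The first correction has a simple form. Equation (5) gives $\omega^\pm(k)=k\pm m_3k^2/12\sigma+O(k^3)$. Defining $\Lambda_\pm=\ln t+\gamma_E+(R^\pm)'(0)$, we find
$$\mathrm{Prob}(x,t)=\frac{2\sigma}{\Lambda_+\Lambda_-}\;q_0\!\left(\frac{\sigma}{\Lambda_\pm^2}\Big|x-\frac{m_3\ln t}{12\sigma^2}\Big|\right)+O(\ln^{-4}t).\tag{30}$$
For a symmetric force distribution, the whole correction of relative order $1/\ln t$ is a change of the unit of time. When $m_3\ne0$, no such change removes it.

The moments follow from (20). By (22) and the explicit form (3), all derivatives of its two sides are $s^{-o(1)}$ for $0\le p\le\Gamma^{-3}$. Finite differences of order $m$, with step $s^\eta$ and $\eta$ small, then determine the $m$-th derivative at $p=0$ up to a power of $s$. We apply the inversion of Section III C to the sum truncated at a small power of $t$, and obtain
$$\sum_{x\ge1}x^m\,\mathrm{Prob}(x,t)=\mathcal H_t\!\left[\frac1{\bar l_\Gamma}(-\partial_p)^m\,\frac{1-P^+(p)}{e^p-1}\Big|_{p=0}\right]+O(t^{-c_m})\tag{31}$$
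with $c_m>0$. The bracket is a polynomial of degree $2m+2$ in $\Gamma$ divided by $\bar l_\Gamma$. The entire logarithmic series of each moment is thus fixed by finitely many constants.

## IV. PROBABILITY OF NO RETURN AND DISTRIBUTION OF THE MAXIMUM

Let $x_{\max}(t)$ be the largest position reached up to time $t$. The averaged probability that $x_{\max}(\tau)=x$ is $\nu(v\,\mathcal T^x1)$. For $x=0$, Eq. (13) gives $I_1(e^{-\bar z})/Y$ directly.

For the full distribution we use the identity
$$(e^p-\mathcal T)^{-1}1=\frac{1-(e^p-\mathcal T)^{-1}(1-\mathcal T1)}{e^p-1}.$$
The source $1-\mathcal T1$ is localized at the upper wall. Let $(e^p-K_2)\chi_2=1-K_21$, and join $A\psi$ to $\chi_2+A'\phi$. This gives
$$\overline{\langle e^{-px_{\max}(\tau)}\rangle}\doteq\frac{e^p}{(e^p-1)Y}\left[I_1\big(e^{-\bar z}(1-\chi_2)\big)+I_1(e^{-\bar z}\phi)\frac{W(\psi,\chi_2)}{W(\psi,\phi)}\right].$$
As in (17), the bracket equals $D[S_1]/D[S]$ for an analytic $S_1$ independent of $\Gamma$. It does not depend on the choice of $\chi_2$, and it vanishes at $p=0$, where we may take $\chi_2=1$. Hence $S_1$ is divisible by $k+\delta$, which extracts a factor $k^2-\delta^2=p/\sigma$ from $D[S_1]$.

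The inversion of Section III C applies, with the sum over $x$ truncated at $t^{2c}$. The neighborhood of $s=-2$ now contributes only $O(1/t)$ for each $x$, because the integrand is bounded there. We conclude that the probability of never having passed to the right of the origin is
$$\mathrm{Prob}\big(x_{\max}(t)=0\big)=\mathcal H_t\!\left[\frac{I_1(e^{-\bar z})}{Y}\right]+O(t^{-c}).\tag{32}$$
There is also an analytic function $Q(k)$, independent of time, such that for $t^{-c}\le p\le p_0$
$$\overline{\langle e^{-px_{\max}(t)}\rangle}=\mathcal H_t\!\left[\frac{P^+(p)}{Y}\;\frac{Q(k)e^{\omega(k)\Gamma}-Q(-k)e^{\omega(-k)\Gamma}}{2k}\right]+O(t^{-c}).\tag{33}$$

The boundary fixed point of [3] corresponds to $R=Q=\sigma=1$, $\omega=k+\delta$ and $Y=(e^{2\delta\Gamma}-1)/2\delta$. At zero bias, (32) is proportional to
$$\frac1L-\frac{\pi^2}{6L^3}+\cdots,\qquad L=\ln t+\gamma_E+\sigma(j_0+j_1).$$
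All the coefficients of this series are universal and are given by (26).

## V. EXPLICIT RESULTS FOR THE CONTINUUM MODEL

### A. Biased case

Consider $\partial_tP=\partial_x(\partial_xP+U'P)$, where $U$ is a Brownian potential of mean $-2\delta x$ and variance $2|x|$, and $\delta$ is small. Then $\sigma=1$, $\mu=f=2\delta$ and $\kappa(k)=\omega(k)=k+\delta$. The time $\tau$ is now exponential with rate $s$.

The Riccati variable obeys $r'=s-r^2+U'r$ in the Stratonovich sense, and (7) becomes $e^{-\int_0^xr}\,s/(r+r^-)$ [8]. Set $y=s/r=e^{-z}$, so that $r=e^{-\bar z}$. Then $\nu\propto e^{-y-r-2\delta z}dz$, and $\mathcal T^x$ is replaced by $e^{x\mathcal A}$, where
$$\mathcal A=\partial_z^2+(y-r-2\delta)\partial_z-r.\tag{34}$$

Appendix D supplies the estimates needed to repeat Section III. Equations (28) and (31) hold for the density of $x$, with $e^p-1$ replaced by $p$, with $\bar l_\Gamma=\bar l^++\bar l^-$, and without the parity factor $2$. It remains to compute $R$.

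The explicit $\nu$ gives (13) with
$$I_0(g)=\int_0^\infty\frac{dy}y\,e^{-y}y^{2\delta}g,\qquad I_1(g)=\int_0^\infty\frac{dr}r\,e^{-r}r^{-2\delta}g,$$
$$Y=\frac{(2\delta)!\,e^{2\delta\Gamma}-(-2\delta)!}{2\delta}.$$
Here $u!=\Gamma[1+u]$, and square brackets distinguish Euler's function from the scale $\Gamma$. The source in (15) is $g=\int_0^\infty dy'\,e^{-y'}y'^{-2\delta}\,y/(y+y')$.

The one-wall equations are confluent hypergeometric. Their bounded solutions are given by Tricomi's function $\mathsf U$:
$$\psi=y^{k-\delta}\,\mathsf U(k-\delta,1+2k,y),\qquad\phi=r^{k+\delta}\,\mathsf U(1+k+\delta,1+2k,r).$$
The behavior of $\mathsf U$ at small argument and its standard Laplace integral [13] give
$$S(k)=\frac{[(2k)!]^2}{(k-\delta)!\,(k+\delta)!},\qquad I_1(r\phi)=(k-\delta)!\,(-k-\delta)!.\tag{35}$$

Green's identity gives $W(\psi,\chi)=I_0(\psi g)$. To evaluate this we use
$$\psi=\int\frac{du}{2\pi i}\,\frac{\Gamma[u]\,\Gamma[k-\delta-u]\,\Gamma[-k-\delta-u]}{\Gamma[k-\delta]\,\Gamma[-k-\delta]}\,y^u,$$
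$$I_0(y^ug)=(-2\delta)!\;\frac{\Gamma[1+2\delta+u]\,\Gamma[1+u]}{\Gamma[2+u]}.$$
The five parameters $0,\,1,\,1+2\delta,\,k-\delta,\,-k-\delta$ add up to $2$, which is the parameter in the denominator. This is the condition for Barnes' second lemma [13], and the lemma yields
$$I_0(\psi g)=(k+\delta)!\,(k-\delta)!\,(-k+\delta)!\,(-k-\delta)!.\tag{36}$$
At $k=\delta$ this gives $I_0(g)=(2\delta)!\,(-2\delta)!$. Since $N=I_0(\psi g)\,I_1(r\phi)/I_0(g)$, we obtain
$$R(k)=\frac{(2\delta)!\,(-2\delta)!\,[(2k)!]^2}{[(k-\delta)!]^3\,[(k+\delta)!]^2\,[(-k-\delta)!]^2\,(\delta-k)!}.\tag{37}$$

This expression can be checked in three ways. First, the zeros of $D[R]$ reproduce the eigenvalue condition of [9]. Second, for $\delta\Gamma\gg1$ it gives $1/\bar l^+\simeq\pi\mu s^\mu/(\Gamma[\mu]^2\sin\pi\mu)$, the known amplitude of the Lévy front [6,14]. Third, $R'(-\delta)$ is even in $\delta$, and a direct calculation from (3) then gives
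$$\bar l^++\bar l^-=\frac{\big[(2\delta)!\,e^{\delta\Gamma}-(-2\delta)!\,e^{-\delta\Gamma}\big]^2}{4\delta^2\,(2\delta)!\,(-2\delta)!}.$$
This equals $Y^+Y^-/I_0(g)$, as normalization requires.

### B. Symmetric case

For $\delta=0$, set $\Lambda=\Gamma-2\gamma_E$ and $k=\sqrt p$. Then $\bar l_\Gamma=\Lambda^2$, and (37) gives
$$P^\pm(p)=\left(\frac{\pi k}{\sin\pi k}\right)^3\frac{\cos\pi k}{\cosh\Phi(k)},\tag{38}$$
$$\Phi(k)=k\Gamma+\ln\frac{(2k)!\,(-k)!}{(-2k)!\;k!}=\Lambda k-\frac{14}3\zeta(3)k^3-\frac{62}5\zeta(5)k^5-\cdots$$
The RSRG result is $1/\cosh k\Gamma$.

The trigonometric factor in (38) equals $1-\pi^4k^4/15-4\pi^6k^6/189+\cdots$. If we write $P^\pm=\sum_jb_j(-p)^j$, then (31) gives $\overline{\langle|x|^m\rangle}=\mathcal H_t[2\,m!\,b_{m+1}/\Lambda^2]$ up to a power of $t$. With this accuracy,
$$\overline{\langle|x(t)|\rangle}=\mathcal H_t\!\left[\frac5{12}\Lambda^2+\frac{28\,\zeta(3)}{3\Lambda}-\frac{2\pi^4}{15\Lambda^2}\right],\tag{39}$$
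$$
\begin{aligned}
\overline{\langle x^2(t)\rangle}=\mathcal H_t\bigg[&\frac{61}{180}\Lambda^4+\frac{140}9\zeta(3)\Lambda-\frac{2\pi^4}{15}-\frac{248\,\zeta(5)}{5\Lambda}\\
&+\Big(\frac{392}9\zeta(3)^2+\frac{16\pi^6}{189}\Big)\frac1{\Lambda^2}\bigg].
\end{aligned}\tag{40}
$$
No powers of $1/\Lambda$ are omitted inside these brackets. Applying (26) to (40) gives Eq. (4) and all of its further terms.

## VI. CONCLUSIONS

We have obtained the averaged diffusion front of Sinai's model, the probability of no return and the Laplace transform of the maximum, with errors which decay as a power of time. The structure found by the RSRG survives to this accuracy. The microscopic model enters the front only through the cumulants of the force and the functions $R^\pm$, which are determined by time independent equations on a half line. In the continuum these functions are given by (37).

The exponent $c$ and the range $f_0$ of the bias have not been optimized. Forces confined to a lattice of values are excluded, because $1-\overline{\rho^\kappa}$ then has further zeros on the imaginary axis. The corrections to the aging functions of [3] would require two coupled Riccati variables and are left open.

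## APPENDIX A: THE ONE-WALL PROBLEM

Each operator in (11) has the form
$$KF(z)=\overline{a(z+\eta)\,F(\varphi(z+\eta))},$$
with $\eta=\pm\xi$, $0<a\le1$ and $\varphi(u)>u$. Both $1-a(u)$ and $\varphi(u)-u$ are $O(e^{-u})$, together with their derivatives. We first take $f=0$ and write $M(\kappa)=\overline{e^{\kappa\eta}}$. Since $\eta$ has a density, we can choose $\alpha<1/2$ so that the only zero of $1-M$ in $|\mathrm{Re}\,\kappa|\le\alpha$ is the double zero at the origin.

### 1. Minimum principle

*Let $F$ be real and continuous, with $\liminf_{z\to\infty}F\ge0$ and $F\ge KF$ wherever $F<0$. Then $F\ge0$.*

Otherwise, let $z_0$ be the largest point at which $F$ attains its negative minimum. A step from $z_0$ goes to the right with positive probability, so $KF(z_0)>F(z_0)$, a contradiction. Applied to $-|F|$, the principle shows that $e^p-K$ is injective on functions vanishing at infinity when $\mathrm{Re}\,p\ge0$.

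*No $H\in\mathcal B$ satisfies $H>KH$ everywhere.*

Such an $H$ would be strictly positive. Since $M(-\alpha/2)>1$, we have $Ke^{-\alpha z/2}\ge e^{-\alpha z/2}$ beyond some $z_1$. Choose $\beta>0$ with $H\ge\beta e^{-\alpha z/2}$ on $[-1,z_1]$. The principle extends this inequality to all $z$, contradicting $H\in\mathcal B$.

### 2. Existence and uniqueness

Let $K_{\rm free}$ be the free walk killed on leaving $[-1,\infty)$. The kernels of $K$ and $K_{\rm free}$ have bounded range, are Lipschitz in $z$ in total variation, and differ by $O(e^{-z})$ in that norm. By the Arzelà-Ascoli theorem, $K-K_{\rm free}$ is compact on $\mathcal B$.

We use Krein's theorem [15]. On continuous functions vanishing at infinity on a half line, a nonzero constant minus an integrable convolution kernel is a Fredholm operator if its symbol has no real zero. Its index is, up to sign, the winding number of the symbol.

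On $\mathcal B$ the symbol of $1-K_{\rm free}$ is $1-M(-\alpha+iu)$. Move this line to the imaginary axis, avoiding the origin by a small half circle. On the axis $1-M$ has positive real part, and the half circle around the double zero changes its argument by $\pm2\pi$. The index of $1-K$ is therefore $\pm1$. Injectivity forces it to be $-1$.

It follows that $1-K:V_0\oplus\mathcal B\to\mathcal B$ has index $+1$. If its kernel had dimension two or more, it would contain solutions $F_0=z+o(1)$ and $F_1=1+o(1)$. The minimum principle would give $F_0-AF_1\ge0$ for every $A$, which is impossible. The kernel is thus one-dimensional and the map is onto.

Adjoin a linear form which does not vanish on this kernel. The resulting operator is invertible, and it remains so for small $p$ and $f$. Indeed, the kernels depend continuously on $f$ in total variation, and $V_p$ has a basis analytic in $p$, namely the sum and the divided difference of the two exponentials. This proves (i).

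### 3. The remaining properties

If the homogeneous solution $\phi$ for $K_2$ were bounded, we could normalize it to tend to $1$. Then $H=1-\phi$ would lie in $\mathcal B$ and satisfy $H>K_2H$, which has been excluded. This proves (ii).

Let $(1-K)F=g>0$ with $K=K_0$ or $K_1$. If $I(g)=0$, then $F$ minus a constant is again such an $H$. If $I(g)<0$, then $F\to+\infty$, and the principle gives $F-A\ge0$ for every $A$. Both cases are impossible, which proves (iii).

For $p$ in the compact set of (iv), $e^p-\beta M(iu)$ is bounded away from zero for all real $u$ and $0\le\beta\le1$. The same holds with $iu$ replaced by $-\alpha'+iu$ when $\alpha'$ is small. Thus $e^p-K_0$ has index zero on the space with weight $e^{\alpha'z}$. Being injective, it is invertible. Compactness and continuity in $f$ give (iv).

## APPENDIX B: LOWER BOUND ON THE DENOMINATOR

For $\mathrm{Re}\,p\ge0$ we have $\mathrm{Re}\,k\ge|\mathrm{Im}\,k|$ and $\mathrm{Re}\,k\ge|\delta|$. The two terms of $D[S]$ are in the ratio $\Xi:e^{-\Theta}$, where
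$$\Xi=\frac{k-\delta}{k+\delta},\qquad\Theta=[\omega(k)-\omega(-k)]\Gamma+\ln\frac{S(k)}{S(-k)}.$$
Since $|k|\ge|\delta|$, we have $\mathrm{Re}\,\Xi\ge0$.

Put $u_1=\mathrm{Re}\,k\;\mathrm{Re}\,\Gamma$ and $u_2=|\mathrm{Im}\,k|\,\mathrm{Re}\,\Gamma$. As $\omega$ is real on the real axis,
$$\mathrm{Re}\,\Theta=2u_1(1+o(1))+o(1),\qquad|\mathrm{Im}\,\Theta|=2u_2(1+o(1))+o(1),$$
where $o(1)$ is small with $p_0$ and $f_0$. There are two cases.

- If $|\mathrm{Im}\,\Theta|\le3/2$, the angle between $\Xi$ and $e^{-\Theta}$ is at most $\pi/2+3/2<\pi$.
- Otherwise $u_1\ge u_2\ge0.7$. Then $|\Xi|\ge u_2/(\sqrt5\,u_1)\ge0.3/u_1$, whereas $|e^{-\Theta}|\le e^{-1.9u_1}\le0.2/u_1$.

In both cases $|D[S]|$ is at least a fixed fraction of the sum of the moduli of its two terms. For $|k|\ge2|\delta|$ the first term gives (18). For $|k|<2|\delta|$ both exponents are $O(|\delta\Gamma|)$ and $|k-\delta|+|k+\delta|\ge2|k|$, which gives (18) again. The point $p=0$ follows by continuity.

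## APPENDIX C: BOUNDS AT COMPLEX $s$ AND AT LARGE DISTANCE

### 1. Complex $s$

Let $0\le\arg s\le\theta$, with $\pi/2\le\theta<\pi$. The cone $0\le\arg v\le\theta$ is preserved by (6), and on it $|m_n|$ and $|v_n|$ are at most $1/\sin\theta$. By Vitali's theorem, the continued fraction (6) converges to an analytic function off the negative axis. The last factor of (7) is also at most $1/\sin\theta$. Thus
$$|\Pi_s(x)|\le(\sin\theta)^{-|x|-1},$$
which is the bound used on the arcs in Section III C.

Now let $\theta=\pi/2+\vartheta$ with $\vartheta$ small, and $|s|\le1$. Then $|r_n|$ is bounded and $|1+r_n|^2\ge1-2\vartheta|r_n|+|r_n|^2$. There is therefore a constant $\beta\in(0,1/4]$, independent of $\vartheta$, such that
$$|m_n|\le1+C\vartheta|r_n|-2\beta|r_n|^2.$$
We also have $|m_nv_n|\ge|r_n|-2|r_n|^2$ and $|r_n|\ge\rho_n|v_{n-1}|-C|s|$. Combining these three inequalities gives
$$|m_n|\,(1-\beta|v_n|)\le1-(\beta-C\vartheta)\,\rho_n|v_{n-1}|+C|s|.$$

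By Jensen's inequality $\bar\rho>1$ at $f=0$, and hence uniformly for small $f$. We fix $\vartheta$ so that $(\beta-C\vartheta)\bar\rho\ge\beta$. The average of the right side over $\rho_n$ is then at most $(1+C|s|)(1-\beta|v_{n-1}|)$. Since $1-\beta|v|$ lies in $[1/2,1]$, iteration gives (27).

### 2. Large distance

For real $s$, let $u_{n+1}=u_n/m_n$ with $u_0=1$. Equation (6) gives
$$u_{n+1}-u_n\ge\rho_n(su_n+u_n-u_{n-1}),$$
and therefore
$$m_i\cdots m_j\le\min\Big(1,\frac1{s\,\rho_i\cdots\rho_j}\Big).$$

Cut an interval of length $s^{-\eta}$ into blocks of length $L\Gamma$. By Cramér's theorem, for $L$ large and then $f_0$ small, the sum of the $\xi_n$ over a block exceeds $(A+2)\Gamma$ with probability at least $s^{\eta/2}$. Such a block contributes a factor at most $s^{A+1}$. The probability that there is no such block is smaller than any power of $s$. The bounds from disjoint intervals are independent, which proves (22).

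## APPENDIX D: ESTIMATES FOR THE CONTINUUM MODEL

*Small $p$.* The Feynman-Kac formula gives (10) for $(p-\mathcal A)^{-1}$. The functions $\psi$ and $\phi$ are explicit, and $\chi$ follows by variation of constants. These functions and their $z$ derivatives are bounded inside their walls, and they approach $V_p$ exponentially on the other side. We join them with a smooth cutoff at $z=\Gamma/2$. The neglected terms of (34) are $r(\partial_z+1)$ on the lower half and $y\partial_z$ on the upper half, and their coefficients are $O(\sqrt s)$. Section III A therefore applies.

*Large imaginary $p$.* The operator $-\mathcal A$ is self-adjoint and nonnegative in $L^2(\nu)$. Following Combes and Thomas [16], we conjugate it by $r^{\alpha'}$. Its numerical range then consists of points $u_1-\alpha'^2+iu_2$ with $u_1\ge0$ and $|u_2|\le2\alpha'\sqrt{u_1}$.

For $\mathrm{Re}\,p\ge0$ and $|\mathrm{Im}\,p|\ge p_0\gg\alpha'^2$, the conjugated resolvent thus has norm at most $C/|p|$. The norm of $r^{1-\alpha'}$ is bounded, and $r^{\alpha'}g_s\le Cs^{\alpha'}$. Hence $|B(p)|\le Cs^{\alpha'}/|p|$, and this range is negligible in the inversion leading to (24).

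*Complex $s$.* The ratio $r(s)/s$ is a Stieltjes function [17]. Thus $\arg r$ lies between $0$ and $\arg s$, and $|r(s)|\ge r(|s|)/C$ for $|\arg s|\le3\pi/4$. The factor $|s/(r+r^-)|$ is therefore at most $C|s|/r^-(|s|)$. This bound is independent of $r$, and its mean is at most $C(1+|s|)$.

To control $\exp(-\int_0^x\mathrm{Re}\,r)$, write $r=\varrho e^{i\varphi}$ and take
$$V=1-\beta(2+\cos\varphi)\frac{\varrho}{1+\varrho}.$$
Apply the generator of the complex process $r$ to $V$ and subtract $V\,\mathrm{Re}\,r$. Since $V$ is Lipschitz in $r$, the terms containing $s$ are $O(|s|)$. The other terms equal $-\varrho\,(A_1\cos\varphi+\beta A_2)$, where
$$A_1=V-\frac{\beta(2+\cos\varphi)\varrho}{(1+\varrho)^2},\qquad A_2=\frac{\varrho\sin^2\varphi}{1+\varrho}+(2+\cos\varphi)\frac{1-\varrho-2\delta(1+\varrho)}{(1+\varrho)^3}.$$
For small $\beta$ and $\delta$, $A_1$ lies in $[1/2,1]$ and $A_2$ is bounded. Moreover $A_2$ exceeds a positive constant when $|\cos\varphi|\le1/2$, because $(\varrho-1)/(1+\varrho)^3\le1/27$. Hence $A_1\cos\varphi+\beta A_2\ge0$ for $|\varphi|\le\theta_0$, with some $\theta_0>\pi/2$.

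Itô's formula now gives $|\Pi_s(x)|\le C(1+|s|)e^{C|sx|}$ in this whole sector. The time inversion can therefore be performed along two infinite rays, whose parts with $|s|>t^{-1/2}$ are negligible for $|x|\le t^c$.

*Large distance.* The increasing solution $u=\exp\int r$ satisfies $(e^{-U}u')'=se^{-U}u$. Integrating twice gives
$$\frac{u(b)}{u(a)}\ge s\int_a^bdx\int_a^xdx'\,e^{U(x)-U(x')}.$$
The block argument of Appendix C then gives (22). One requires in addition that $U$ vary by at most one on the unit intervals at the two ends of a block, which costs only a constant factor in probability.
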